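\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\bk}{\mathbf k}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{On the Two-Temperature Problem for the Wave Equation\\ without a Rate of Mixing}
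\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the wave equation in $\R^n$, $n\ge2$, with a random initial datum glued from two homogeneous fields of finite mean energy density. We study the distribution $\mu_t$ of the solution as $t\to\infty$. The main result is that the Kolmogorov property alone implies the convergence of $\mu_t$ to a Gaussian measure. No rate of mixing, decay of correlations or higher moment is needed. The convergence holds in the local energy topology modulo constants, and we determine exactly when the constants can be restored. For arbitrary ergodic fields only the zero-entropy component can fail to become Gaussian. The Kolmogorov property cannot be replaced by mixing of all orders: we construct from theta functions a mixing non-Gaussian equilibrium with rapidly decreasing correlations. We also remove the rate of mixing for inhomogeneous data, and the non-trapping condition for variable coefficients.
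\end{abstract}

\section{Introduction}

This paper is about the approach to statistical equilibrium in an infinite reversible system. We ask how much spatial randomness a linear wave field needs at time zero in order to become Gaussian at large times. The model is
\begin{equation}\label{we}
\ddot u=\Delta u,\quad x\in\R^n,\ n\ge2,\qquad u|_{t=0}=u_0,\quad \dot u|_{t=0}=v_0 .
\end{equation}
The datum $Y_0=(u_0,v_0)$ is random, and $\mu_t$ denotes the distribution of $Y(t)=(u(\cdot,t),\dot u(\cdot,t))$. In the two-temperature problem, $Y_0$ looks like one homogeneous field for $x_n<-a$ and like another for $x_n>a$.

Dudnikova, Komech and Spohn \cite{DKS} studied this problem for $n=3$. Their main theorem states the weak convergence
\begin{equation}\label{conv}
\mu_t\rightharpoonup\mu_\infty,\qquad t\to\infty,
\end{equation}
to a translation-invariant Gaussian measure, in any local Sobolev topology weaker than that of the energy. It assumes bounds on the derivatives of the correlation functions up to order four. It also assumes Ibragimov--Linnik mixing over all pairs of open sets, with $\int r\,\phi^{1/2}(r)\,dr<\infty$ for the coefficient $\phi$ of $(\nabla u_0,v_0)$.

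We prove (\ref{conv}) for every $n\ge2$ with no rate of mixing, and we locate the point in the ergodic hierarchy where it breaks down.

First, let $Y_0$ be glued from two jointly homogeneous fields of zero mean and finite mean energy density. Then the Kolmogorov property, for instance triviality of the tail $\sigma$-algebra, implies (\ref{conv}) in the energy topology modulo constants (Theorem~\ref{tK}). For merely ergodic fields, the component orthogonal to the Pinsker $\sigma$-algebra becomes Gaussian and independent of the rest (Corollary~\ref{cP}).

Second, one might hope that ordinary mixing suffices. It does not, even when it holds in all orders and the correlation functions belong to the Schwartz class (Theorem~\ref{tC}).

Third, as in \cite{DKS}, let only the correlation functions be homogeneous in each region. Then Rosenblatt mixing of half-spaces, with no rate, and uniform integrability suffice (Theorem~\ref{tR}). Any finite number of temperatures is allowed. This contains the theorem of \cite{DKS}, in a stronger topology, once uniform integrability is added to its hypotheses. Some such addition is necessary (Remark~\ref{rUI}).

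The proof of Theorem~\ref{tK} follows the three steps of \cite{DKS}, with different tools in each.

\noindent{\bf I.} Compactness comes from a uniform bound for a plane wave cut off by a half-space. The bound also lets us replace $Y_0$ by a homogeneous field.

\noindent{\bf II.} The correlation functions then converge by the Riemann--Lebesgue lemma.

\noindent{\bf III.} For a homogeneous field, the evolution of a linear observable is given by a \emph{unitary} group on $L^2$ of the probability space. It is therefore enough to prove the central limit theorem on a dense set, and we take finite sums of martingale differences. This is why no rate appears.

We do not describe the evolution of the zero-entropy component. For inhomogeneous data and for variable coefficients we obtain, in general, a topology weaker than that of the energy.

Section 2 states the results, and Section 3 applies them to the energy current. Steps I--III occupy Sections 4--6. Section 7 treats inhomogeneous data and Section 8 variable coefficients. The counterexample is built in the Appendix.

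For translation-invariant correlations, (\ref{conv}) is studied in \cite{DKRS} for odd $n\ge3$ and in \cite{KKM} for even $n$. Further non-equilibrium states of the wave and Klein--Gordon equations, some with several temperatures, are found in \cite{DK,D1,D2}. To our knowledge, all these works require a rate of mixing. For homogeneous lattice fields in dimension at least two, Ibragimov--Linnik mixing over all pairs of sets even forces a finite range of dependence \cite{Br}.

Central limit theorems without rates are known for Fourier transforms of stationary fields at almost every frequency \cite{PW,CC,PZ}. The closest to step III is the theorem of Bj\"orklund \cite{Bj} on random measures of completely positive entropy. He combines Kami\'nski's filtration with McLeish's martingale theorem, as we do, and gives a zero-entropy counterexample for the Fourier transform. The probabilistic part of Section 7 is in the spirit of \cite{Pe,BT}. Theta functions on the Jacobi group are a known source of non-Gaussian limit laws for exponential sums; see \cite{GMO} and its references.

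\section{Main results}

\subsection{Notations}

We write $x=(x',x_n)$ and $k=(k',k_n)$. The phase space is $\cH=H^1_{\rm loc}\oplus L^2_{\rm loc}$. It consists of real pairs $Y=(u,v)$ and carries the seminorms
\[
|Y|_R^2=\int_{|x|<R}(|\nabla u|^2+|v|^2)\,dx,\qquad \|Y\|_R^2=|Y|_R^2+\int_{|x|<R}|u|^2dx .
\]
Let $\dot\cH$ be its quotient by the constants $(c,0)$, with the seminorms $|\cdot|_R$. Let $\cH^s=H^{1+s}_{\rm loc}\oplus H^s_{\rm loc}$. The space $\cD$ consists of the real pairs $\Psi=(\Psi^0,\Psi^1)$ of $C_0^\infty$ functions, and $\dot\cD\subset\cD$ is defined by $\int\Psi^0dx=0$. We put $\hat\Psi(k)=\int e^{ik\cdot x}\Psi(x)\,dx$ and $\hat\mu(\Psi)=\int e^{i\la Y,\Psi\ra}\mu(dY)$.

Let $U(t)$ be the group that solves (\ref{we}), and $U'(t)$ its transpose. For $c\in\C^2$ and $k\neq0$ we have $U(t)[e^{ik\cdot x}c]=e^{ik\cdot x}\cG_t(k)c$, where
\[
\cG_t(k)=\sum_\pm e^{\pm it|k|}P_\pm(k),\qquad
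P_\pm(k)=\frac12\begin{pmatrix}1&\mp i/|k|\\ \pm i|k|&1\end{pmatrix}.
\]
The matrices $P_\pm$ are complementary projections. Put $p_\pm(k)=P_\pm(k)$ if $k_n>0$, and $p_\pm(k)=P_\mp(k)$ if $k_n<0$. Thus $p_\pm$ selects the wave that arrives from the half-space $\pm x_n>0$.

\subsection{Homogeneous fields}

Let $\tau_x$, $x\in\R^n$, be a measurable measure-preserving action on a standard probability space $\Omega$. By the spectral theorem,
\[
V_xf:=f\circ\tau_x=\int e^{ik\cdot x}Z(dk)f,\qquad f\in L^2(\Omega).
\]
We write $m(\bk)=\int m(k)Z(dk)$. A \emph{homogeneous field} is $Y(x)=V_xy$ with a real $y=(y^0,y^1)\in L^2(\Omega)^2$. Let $\sigma^i(dk)=E|Z(dk)y^i|^2$. The field has \emph{finite mean energy density} if $\int|k|^2\sigma^0(dk)<\infty$. Then $Y\in\cH$ almost surely, and $\la Y,\Psi\ra=\hat\Psi(\bk)^Ty$.

If the $\sigma^i$ are absolutely continuous, the \emph{spectral density} $F$ is defined by $F^{ij}(k)\,dk=E[(Z(dk)y^i)\,y^j]$. In this case
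\begin{equation}\label{Q}
E\la Y,\Psi\ra^2=\cQ(\Psi,\Psi):=\int\hat\Psi(k)^TF(k)\overline{\hat\Psi(k)}\,dk .
\end{equation}

\subsection{Mixing conditions}

The \emph{Pinsker $\sigma$-algebra} $\Pi$ is the largest invariant $\sigma$-algebra on which $\tau$ has zero entropy. It is also the Pinsker $\sigma$-algebra of every subaction $h\Z^n$, $h>0$; see \cite{Co}. The \emph{Kolmogorov property} means that $\Pi$ is trivial. If $\tau$ is ergodic, then so is $h\Z^n$ for all but countably many $h$, because $Z$ has only countably many atoms.

We use the following consequence of Kami\'nski's theorem on perfect $\sigma$-algebras \cite{Ka,KL}; see also \cite{Bj}.

\begin{theorem}[Kami\'nski]\label{tKam}
For an ergodic $\Z^n$-action with Pinsker $\sigma$-algebra $\Pi$, there is a $\sigma$-algebra $\cA\supset\Pi$ such that $\cA_j=\tau_j^{-1}\cA$ increases with $j$ in the lexicographic order, and
\[
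L^2(\Omega)\ominus L^2(\Pi)=\bigoplus_{j\in\Z^n}\big(L^2(\cA_j)\ominus L^2(\cA_{j-e_n})\big).
\]
\end{theorem}

Here $j-e_n$ is the immediate predecessor of $j$. In particular, for ergodic $\tau$ every $f$ with $E(f|\Pi)=0$ has an absolutely continuous spectral measure, since the image of this measure on a torus is absolutely continuous.

For a random $Y_0\in\cH$ that need not be homogeneous, let $\sigma(A)$ be generated by the variables $\la Y_0,\Psi\ra$ with $\Psi\in\cD$ supported in the open set $A$. The Rosenblatt coefficient is
\[
\alpha(r)=\sup|\mathbb P(B_1\cap B_2)-\mathbb P(B_1)\mathbb P(B_2)|,
\]
where $B_i\in\sigma(A_i)$ and $A_1,A_2$ are open \emph{half-spaces} at distance at least $r$. Let $\rho(r)$ be the supremum of the maximal correlation between $\sigma(A_1)$ and $\sigma(A_2)$ over all open sets at distance at least $r$.

\subsection{Main theorems}

Fix $\zeta_\pm\in C^\infty(\R)$ with $\zeta_\pm(s)=1$ for $\pm s>a$ and $\zeta_\pm(s)=0$ for $\pm s<-a$. Let
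\begin{equation}\label{glue}
Y_0(x)=\zeta_-(x_n)Y_-(x)+\zeta_+(x_n)Y_+(x).
\end{equation}

\noindent{\bf K0} The action $\tau$ is ergodic, and $Y_\pm(x)=V_xy_\pm$ have finite mean energy density.

\noindent{\bf K1} $E(y_\pm|\Pi)=0$.

\medskip
Under the Kolmogorov property, {\bf K1} only says that the means vanish. The two fields need not be independent. By {\bf K1} they have spectral densities $F_\pm$. Let $\cQ_\infty$ be the form (\ref{Q}) with the density
\begin{equation}\label{Finf}
F_\infty=p_-F_-p_-^*+p_+F_+p_+^* .
\end{equation}
For $n=3$ this is the limit correlation matrix of \cite{DKS} in Fourier variables. We also need the infrared condition
\begin{equation}\label{IR}
\int_{|k|<1}|k|^{-2}\big(F_-^{11}+F_+^{11}\big)\,dk<\infty .
\end{equation}

\begin{theorem}\label{tK}
Let $n\ge2$, and let {\bf K0}, {\bf K1} hold. Then

i) $\mu_t$ converges weakly in $\dot\cH$ to the Gaussian measure $\mu_\infty$ with
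$\hat\mu_\infty(\Psi)=\exp\{-\frac12\cQ_\infty(\Psi,\Psi)\}$. This measure is invariant under translations and under $U(t)$.

ii) If (\ref{IR}) holds, the convergence holds in $\cH$. Otherwise $\mu_t$ has no weak limit point in $\cH$ as $t\to\infty$.
\end{theorem}

The convergence follows from the next two propositions. Without (\ref{IR}) they hold with $\dot\cH$ and $\dot\cD$ in place of $\cH$ and $\cD$.

\begin{pro}\label{p1}
Under {\bf K0}, {\bf K1} and (\ref{IR}), every sequence $\mu_{t_j}$ with $t_j\to\infty$ is tight in $\cH$.
\end{pro}

\begin{pro}\label{p2}
Under {\bf K0}, {\bf K1} and (\ref{IR}), for every $\Psi\in\cD$,
\[
E\big(e^{i\la Y(t),\Psi\ra}\,\big|\,\Pi\big)\to\exp\{-\tfrac12\cQ_\infty(\Psi,\Psi)\}\quad\text{in }L^1(\Omega).
\]
\end{pro}

Without {\bf K1}, split $y_\pm$ into $y_\pm^\Pi=E(y_\pm|\Pi)$ and $y_\pm^r=y_\pm-y_\pm^\Pi$. Both parts have finite mean energy density, since $E(\cdot|\Pi)$ commutes with $V_x$. The superscripts $\Pi$ and $r$ mark the objects built from them.

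\begin{cor}\label{cP}
i) Under {\bf K0} alone, for every $\Psi\in\dot\cD$,
\[
\hat\mu_t(\Psi)=\hat\mu_t^\Pi(\Psi)\exp\{-\tfrac12\cQ^r_\infty(\Psi,\Psi)\}+o(1),\qquad t\to\infty .
\]

ii) Let $\mu$ be a translation-invariant ergodic measure on $\cH$ of finite mean energy density, invariant under $U(t)$. Then $\mu$ is the convolution of an invariant measure of zero entropy and an invariant Gaussian measure with a spectral density. In particular, $\mu$ is Gaussian if it has the Kolmogorov property.
\end{cor}

\begin{theorem}\label{tC}
For every $n\ge2$ there is a non-Gaussian measure $\mu$ on $\cH$ with the following properties. It has zero mean and is invariant under translations and under $U(t)$. It is mixing of all orders under space-time translations. Its spectral density belongs to $C_0^\infty(\R^n\setminus0)$.
\end{theorem}

Take $Y_-=Y_+$ with this distribution and $\zeta_-+\zeta_+=1$. Then $\mu_t=\mu$ for all $t$, so mixing of all orders cannot replace {\bf K1}.

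We turn to inhomogeneous data. Let $O_1,\dots,O_M$ be disjoint open cones with vertex $0$ whose union has full measure. Write $j(k)=j$ for $k\in O_j$.

\medskip
\noindent{\bf R1} $EY_0=0$. On $\{x\in O_j:{\rm dist}(x,\partial O_j)>a\}$, the field $Y_0$ has the same correlation functions as a homogeneous field $Y_j$ of finite mean energy density.

\noindent{\bf R2} The variables $\la Y_0,\Phi\ra^2$, with $\Phi\in\cD$ and $\|\Phi\|_{L^2}\le1$, are uniformly integrable.

\noindent{\bf R3} $\alpha(r)\to0$ as $r\to\infty$.

\medskip
By {\bf R2},
\begin{equation}\label{bdd}
E\la Y_0,\Phi\ra^2\le C\|\Phi\|_{L^2}^2 .
\end{equation}
Translating $\Phi$ deep into $O_j$, we see that $Y_j$ has a bounded spectral density $F_j$. In this setting $\cQ_\infty$ and $\mu_\infty$ are defined by the density
\[
F_\infty(k)=\sum_\pm P_\pm(k)F_{j(\pm k)}(k)P_\pm(k)^*,
\]
which is (\ref{Finf}) for two half-spaces.

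\begin{theorem}\label{tR}
Let $n\ge2$, and let {\bf R1}--{\bf R3} hold. Then

i) $\hat\mu_t(\Psi)\to\exp\{-\frac12\cQ_\infty(\Psi,\Psi)\}$ for all $\Psi\in\cD$ if $n\ge3$, and for all $\Psi\in\dot\cD$ if $n=2$.

ii) For $n\ge3$, $\mu_t$ converges weakly to $\mu_\infty$ in $\cH^s$ for every $s<-1-n/2$.

iii) Let $n=3$, and let the cones be the half-spaces $\pm x_3>0$. Suppose that the functions $D_x^\beta D_y^\gamma E\,Y_0^i(x)Y_0^j(y)$, with $i+|\beta|\le2$ and $j+|\gamma|\le2$, are continuous, bounded, and tend to zero uniformly as $|x-y|\to\infty$. Then the convergence holds in $\cH$.
\end{theorem}

\subsection{Examples}

\subsubsection{Fields with trivial tail}

Suppose that the $\sigma$-algebra of $\Omega$ is generated by a homogeneous, possibly generalized, random field. Let $\mathcal T_R$ be generated by its restriction to $|x|>R$, and let $\mathcal T=\bigcap_R\mathcal T_R$. It is well known that $\Pi\subset\mathcal T$ up to null sets, and we recall the reason.

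Let $\xi$ be a finite $\Pi$-measurable partition. Choose a finite partition $\eta$, determined by the field in a ball $|x|<R$, with $H(\xi|\eta)+H(\eta|\xi)<\ve$. The entropy of $\eta$ under $L\Z^n$ is less than $\ve$ and at least $H(\eta|\mathcal T_{L-R})$. Letting $L\to\infty$ gives $H(\xi|\mathcal T)\le2\ve$.

Thus Theorem~\ref{tK} applies to all zero-mean, finite-energy functionals of a field with trivial tail. Examples of such fields are white noise, a Poisson process, and a homogeneous extremal Gibbs field, critical or not. The correlations may decay arbitrarily slowly.

\subsubsection{Uniformly mixing fields}

\begin{lemma}\label{lUI}
Let $EY_0=0$ and $\rho(r_0)<1$ for some $r_0$. If the variables $\int_{|x-z|<1}|Y_0|^2dx$, $z\in\R^n$, are uniformly integrable, then {\bf R2} holds.
\end{lemma}

\begin{proof}
We use the inequality of Bryc and Smole\'nski \cite{BS}. If the maximal correlation between any two disjoint subfamilies of the centered variables $\xi_j$ is at most $\rho<1$, then
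\[
E\Big|\sum\xi_j\Big|^q\le C(\rho)\Big(\sum E|\xi_j|^q+\big(\sum E\xi_j^2\big)^{q/2}\Big),\qquad q=2,4 .
\]
Split $\R^n$ into unit cubes $I_j$, and sort the cubes into finitely many $r_0$-separated classes. Put $\xi_j=\la Y_0,1_{I_j}\Phi\ra$ and $\eta_j=\|Y_0\|_{L^2(I_j)}$, so that $|\xi_j|\le\eta_j\|\Phi\|_{L^2(I_j)}$. Write $\xi_j=\xi_j'+\xi_j''$, where $\xi_j'$ is $\xi_j1_{\eta_j\le b}$ minus its mean. For $\|\Phi\|_{L^2}\le1$ the inequality, applied in each class, gives
\[
E\Big(\sum\xi_j'\Big)^4\le Cb^4,\qquad E\Big(\sum\xi_j''\Big)^2\le C\sup_jE\,\eta_j^21_{\eta_j>b}.
\]
The last bound tends to zero as $b\to\infty$, which proves {\bf R2}.
\end{proof}

\begin{remark}\label{rUI}
The Ibragimov--Linnik coefficient $\phi$ of $Y_0$ satisfies $\alpha\le\phi$ and $\rho\le2\phi^{1/2}$. Hence the conditions {\bf S0}--{\bf S3} of \cite{DKS}, together with the uniform integrability in Lemma~\ref{lUI}, imply all the hypotheses of Theorem~\ref{tR} iii).

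Uniform integrability is not listed in \cite{DKS}, but the truncation at the start of Section 9 there relies on it. It cannot simply be omitted. Take a Poisson process in $\R^3$ with intensity $\lambda(z)=e^{-|z|}$, independent symmetric signs $\epsilon_z$ at its points, and $0\ne\theta\in C_0^\infty$. Put
\[
u_0=0,\qquad v_0(x)=\sum_z\epsilon_z\lambda(z)^{-1/2}\theta(x-z).
\]
This field has a finite range of dependence and the smooth homogeneous correlation function $\int\theta(x-z)\theta(y-z)\,dz$. So {\bf S0}--{\bf S3} hold, and $\cQ_\infty\ne0$. But the process has finitely many points. Therefore $Y(t)\to0$ almost surely, by Huygens' principle.
\end{remark}

\section{Application to Gibbs measures}

The energy current density is $j=-\dot u\nabla u$. Put $e_\pm=(p_\pm F_\pm p_\pm^*)^{11}$.

\begin{cor}\label{cJ}
Under {\bf K0} and {\bf K1}, for every $\chi\in C_0^\infty$ with $\int\chi\,dx=1$,
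\[
E\int\chi(x)j(x,t)\,dx\to\bar j_\infty=-\int\frac{k\sgn k_n}{|k|}\,(e_+-e_-)\,dk .
\]
\end{cor}

Let $Y_\pm$ be distributed as $\sqrt{T_\pm}\,Y$, where $Y\ne0$ has a diagonal spectral density $F$. Then $e_\pm=\frac14T_\pm(|k|^2F^{00}+F^{11})$. Hence the last component of $\bar j_\infty$ is $-C(T_+-T_-)$ with $C>0$, in agreement with the Second Law.

For $n\ge3$, the Gibbs measures smoothed by $\theta\in C_0^\infty$ have
$F=(2\pi)^{-n}|\hat\theta|^2\,{\rm diag}(|k|^{-2},1)$. They are linear images of white noise and satisfy (\ref{IR}), so Theorem~\ref{tK} applies to them directly. It applies equally to the non-Gaussian fields obtained by replacing white noise with centered Poisson noise.

\section{Compactness of the family of measures}

Up to the end of the proof of Proposition~\ref{p2} we assume (\ref{IR}). Without it, replace $\|\cdot\|_R$, $\cH$, $\cD$ by $|\cdot|_R$, $\dot\cH$, $\dot\cD$. The proofs are unchanged.

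\begin{lemma}\label{ldif}
Let $k\ne0$, $c=(c^0,c^1)\in\C^2$ and $(u,v)=U(t)[\zeta_\pm(x_n)e^{ik\cdot x}c]$.

i) Uniformly in $x$, $k$ and $t\ge0$,
\[
|u|\le C\big(|c^0|+|k|^{-1}|c^1|\big),\qquad |\nabla u|+|v|\le C\big((1+|k|)|c^0|+|c^1|\big).
\]

ii) If $k'\ne0$ and $k_n\ne0$, then $\|U(t)[(\zeta_\pm(x_n)-p_\pm(k))e^{ik\cdot x}c]\|_R\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
i) Let $S[g]$ solve (\ref{we}) with the data $(0,g(x_n)e^{ik\cdot x})$, and put $[g]=\sup|g|+\int|g'|$. We claim that
\begin{equation}\label{three}
|S[g]|\le\tfrac12\int|g|,\qquad |k|\,|S[g]|\le C[g],\qquad|\partial_tS[g]|\le C[g].
\end{equation}
The function $e^{-ik'\cdot x'}S[g]$ solves a one-dimensional Klein--Gordon equation and depends on $k$ only through $|k'|$ and $k_n$. So we may take $n=3$. Kirchhoff's formula gives
\[
e^{-ik\cdot x}S[g]=\frac t{4\pi}\int_{S^2}g(x_3+t\omega_3)e^{itk\cdot\omega}d\omega .
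\]
The first bound follows because $\omega_3$ is uniformly distributed on $[-1,1]$.

Now use the coordinates $s=k\cdot\omega/|k|$ and the longitude $\varphi$ about $k$, so that $d\omega=ds\,d\varphi$. On each meridian $\omega_3$ has at most two intervals of monotonicity. Hence $s\mapsto g(x_3+t\omega_3)$ has variation at most $2\int|g'|$. Integration by parts yields
\[
t|k|\,\Big|\int_{-1}^1s^l\,g(x_3+t\omega_3)e^{it|k|s}ds\Big|\le C[g],\qquad l=0,1 .
\]
The case $l=0$ is the second bound. Differentiation in $t$ gives
\[
e^{-ik\cdot x}\partial_tS[g]=\frac1{4\pi}\int_{S^2}\big(g+it|k|s\,g+t\omega_3g'\big)e^{it|k|s}d\omega .
\]
The three terms are bounded by $\sup|g|$, by the case $l=1$, and by $\frac12\int|g'|$. This proves (\ref{three}).

Write $\zeta=\zeta_\pm$. Then $u=c^0\partial_tS[\zeta]+c^1S[\zeta]$, and
\[
\nabla S[\zeta]=ikS[\zeta]+e_nS[\zeta'],\qquad
\partial_t^2S[\zeta]=-|k|^2S[\zeta]+S[2ik_n\zeta'+\zeta''] .
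\]
Since $\zeta'\in C_0^\infty$, assertion i) follows from (\ref{three}).

ii) It suffices to treat $\zeta_+$, because $1-\zeta_-$ is a function of the same type. We have
\[
\zeta_+(s)=\frac12+\frac1{2\pi i}\,{\rm p.v.}\!\int e^{i\eta s}\beta(\eta)\frac{d\eta}\eta,
\]
where $\beta$ is a Schwartz function with $\beta(0)=1$. Put $k_\eta=k+\eta e_n$. Then
\[
(u,v)=\frac12e^{ik\cdot x}\cG_t(k)c+\sum_\pm\frac1{2\pi i}\,{\rm p.v.}\!\int e^{\pm it|k_\eta|}e^{ik_\eta\cdot x}P_\pm(k_\eta)c\,\beta(\eta)\frac{d\eta}\eta .
\]
Since $k'\ne0$, the phase $|k_\eta|$ is smooth and has a single critical point. Its derivative at $\eta=0$ is $k_n/|k|\neq0$. Near $\eta=0$, take the phase as a new variable and use Dirichlet's integral. Elsewhere use the Riemann--Lebesgue lemma. This gives
\[
(u,v)=\sum_\pm\frac{1\pm\sgn k_n}2\,e^{\pm it|k|}e^{ik\cdot x}P_\pm(k)c+o(1)=e^{ik\cdot x}\cG_t(k)p_+(k)c+o(1)
\]
for each $x$. The same argument applies to the $x$-derivatives. By i) and dominated convergence, the error tends to zero in $\|\cdot\|_R$.
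\end{proof}

Let $1_\delta$ be the indicator of $\{\delta<|k|<1/\delta\}$. Let $Y_\pm^\delta$ be the homogeneous field generated by $1_\delta(\bk)p_\pm(\bk)y_\pm$. It is real, since $p_\pm(-k)=\overline{p_\pm(k)}$. Put $Y^\delta=Y_-^\delta+Y_+^\delta$, and let $y^\delta$ be its generating vector.

\begin{lemma}\label{lapp}
Let $Y_\pm$ have finite mean energy density and spectral densities satisfying (\ref{IR}). Then for every $R$,
\[
\lim_{\delta\to0}\limsup_{t\to\infty}E\|U(t)(\zeta_\pm Y_\pm-Y_\pm^\delta)\|_R^2=0 .
\]
\end{lemma}

\begin{proof}
Let $b_0,b_1$ be the standard basis of $\C^2$, and put
\[
X_i(k,t)=U(t)[(\zeta_\pm(x_n)-1_\delta(k)p_\pm(k))e^{ik\cdot x}b_i].
\]
The pairing of $U(t)(\zeta_\pm Y_\pm-Y^\delta_\pm)$ with $\Psi\in\cD$ equals $\sum_im_i(\bk)y_\pm^i$, where $m_i(k)=\la X_i(k,t),\Psi\ra$. Expand $u$, $\nabla u$ and $v$ in an orthonormal basis of $L^2(|x|<R)$ made of test functions. We obtain
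\[
E\|U(t)(\zeta_\pm Y_\pm-Y_\pm^\delta)\|_R^2\le2\sum_{i=0,1}\int\|X_i(k,t)\|_R^2\,F_\pm^{ii}(k)\,dk .
\]
By Lemma~\ref{ldif} i), uniformly in $t$ and $\delta$,
\[
\|X_0\|_R^2\le C_R(1+|k|^2),\qquad \|X_1\|_R^2\le C_R(1+|k|^{-2}),\qquad |X_1|_R^2\le C_R .
\]
By Lemma~\ref{ldif} ii), the integrand tends to zero as $t\to\infty$ for almost every $k$ with $1_\delta(k)=1$. Dominated convergence, first in $t$ and then in $\delta$, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
For each $R$ fix an orthonormal basis $f_m$ of the Hilbert space with norm $\|\cdot\|_R$. Consider the following property of a family of random fields $X_t$: for every $R$,
\begin{equation}\label{C}
\limsup_{t\to\infty}E\|X_t\|_R^2<\infty,\qquad\lim_{N\to\infty}\limsup_{t\to\infty}\sum_{m>N}E(X_t,f_m)_R^2=0 .
\end{equation}
It implies tightness along every sequence $t_j\to\infty$. It is preserved under sums, and it depends only on the correlation functions.

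The fields $U(t)Y_\pm^\delta$ are bounded in mean square in every local Sobolev norm, uniformly in $t$. By Rellich's theorem they satisfy (\ref{C}). By Lemma~\ref{lapp}, so do the fields $U(t)(\zeta_\pm Y_\pm)$, and hence so does $Y(t)$.
\end{proof}

\section{Convergence of correlation functions}

For almost every $k$, one of the projections $P_\pm(k)$ is $p_+(k)$ and the other is $p_-(k)$. Therefore $U(t)Y^\delta$ has the spectral density
\begin{equation}\label{Ft}
1_\delta F_\infty+e^{2it|k|}B(k)+e^{-2it|k|}B(k)^*,
\end{equation}
where $B$ is integrable and compactly supported. The oscillating terms contribute $o(1)$ to (\ref{Q}), by the Riemann--Lebesgue lemma. Thus
\begin{equation}\label{var}
\lim_{\delta\to0}\lim_{t\to\infty}E\la U(t)Y^\delta,\Psi\ra^2=\cQ_\infty(\Psi,\Psi).
\end{equation}
By Lemma~\ref{lapp}, $E\la Y(t),\Psi\ra^2$ has the same limit. Also $\cG_tF_\infty\cG_t^*=F_\infty$, which gives the invariance of $\mu_\infty$ under $U(t)$.

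\begin{proof}[Proof of Corollary \ref{cJ}]
A homogeneous field with density $F$ has mean current $-i\int kF^{01}dk$. A matrix of the form $P_\pm FP_\pm^*$ has its $01$ entry equal to $\mp i/|k|$ times its $11$ entry. Apply this to (\ref{Ft}), and use Lemma~\ref{lapp} with the seminorms $|\cdot|_R$.
\end{proof}

\section{Convergence of characteristic functionals}

\begin{pro}\label{pclt}
Let $n\ge2$, let $\tau$ be ergodic, and let $g\in L^2(\Omega;\C)$ satisfy $E(g|\Pi)=0$. Put $S_t=\Rea(e^{it|\bk|}g)$. Then
\begin{equation}\label{clt}
E(e^{iS_t}|\Pi)-\exp\{-\tfrac12ES_t^2\}\to0\quad\text{in }L^1(\Omega),\qquad t\to\infty .
\end{equation}
\end{pro}

\begin{proof}
{\it Step 1: reduction to martingale differences.}
The left side of (\ref{clt}) is a Lipschitz function of $S_t\in L^2$, and $e^{it|\bk|}$ is unitary. So we may approximate $g$ in $L^2$, and assume that its spectral measure has compact support. Choose $h$ so that this support lies in $(-\pi/h,\pi/h)^n$ and $h\Z^n$ acts ergodically. After rescaling $x$ and $t$, we have $h=1$.

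Now $e^{it|\bk|}g=m_t(\bk)g$, where
\[
m_t(k)=\sum_{j\in\Z^n}a_t(j)e^{ij\cdot k},\qquad\sum_j|a_t(j)|^2=1,
\]
is the periodic function equal to $e^{it|k|}$ on $[-\pi,\pi]^n$. We prove (\ref{clt}) for $S_t=\Rea(m_t(\bk)g)$ and all $g\perp L^2(\Pi)$.

The operator $m_t(\bk)$ is again unitary. By Theorem~\ref{tKam} it therefore suffices to take a finite sum $g=\sum_lV_ld_l$. Here the $d_l$ are bounded and $\cA_0$-measurable, with $E(d_l|\cA_{-e_n})=0$. Then, in $L^2$,
\[
S_t=\sum_{j\in\Z^n}\xi_{t,j},\qquad\xi_{t,j}=\Rea\sum_la_t(j-l)V_jd_l .
\]
The $\xi_{t,j}$ are martingale differences for the filtration $\cA_j$, and
\begin{equation}\label{xi}
|\xi_{t,j}|\le C\sum_l|a_t(j-l)|,\qquad\sum_j\|\xi_{t,j}\|_\infty^2\le C .
\end{equation}

{\it Step 2: the quadratic variation.}
The sum $\sum_j\xi_{t,j}^2$ is a finite linear combination of the real parts of expressions
\[
\sum_jw_t(j)V_jf=\hat w_t(\bk)f,\qquad\hat w_t(\theta):=\sum_jw_t(j)e^{ij\cdot\theta}.
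\]
Here $f$ is bounded and independent of $t$, and $w_t(j)$ is $a_t(j-l)\overline{a_t(j-l')}$ or $a_t(j-l)a_t(j-l')$. Clearly $|\hat w_t|\le1$. We claim that
\begin{equation}\label{w}
\hat w_t(\theta)\to0,\qquad\theta\notin2\pi\Z^n .
\end{equation}

Indeed, $\hat w_t$ is the convolution on the torus of $e^{il\cdot k}m_t$ with $e^{il'\cdot k}\overline{m_t}$ or with $e^{il'\cdot k}m_t$. So $\hat w_t(\theta)$ is a finite sum of integrals over boxes of the form
\[
\int e^{it(|k|\mp|k-\theta'|)}b(k)\,dk,\qquad\theta'\in\theta+2\pi\Z^n,
\]
with bounded $b$ independent of $t$. Since $\theta'\ne0$, the gradient of the phase vanishes only on the line $\R\theta'$. This line is a null set because $n\ge2$. Hence the phase maps $b\,dk$ to an absolutely continuous measure on $\R$, and (\ref{w}) follows from the Riemann--Lebesgue lemma.

By ergodicity of $\Z^n$, the spectral measure of $f-Ef$ does not charge $2\pi\Z^n$. So $\hat w_t(\bk)(f-Ef)\to0$ in $L^2$, by dominated convergence. Consequently
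\begin{equation}\label{qv}
\sum_j\xi_{t,j}^2-ES_t^2\to0\quad\text{in }L^2 .
\end{equation}
For $w_t=|a_t|^2$, Parseval's identity and (\ref{w}) give $\sum_j|a_t(j)|^4\to0$. With (\ref{xi}), this yields
\begin{equation}\label{max}
\sup_j\|\xi_{t,j}\|_\infty\to0 .
\end{equation}

{\it Step 3: McLeish's product \cite{Mc}.}
Choose finite sets $\Lambda_t\subset\Z^n$ with $\sum_{j\notin\Lambda_t}\|\xi_{t,j}\|_\infty^2\to0$, and put $M_t=\prod_{j\in\Lambda_t}(1+i\xi_{t,j})$. By (\ref{xi}), $|M_t|\le C$. Every $\cA_j$ contains $\Pi$, so successive conditioning gives $E(M_t|\Pi)=1$.

For small real $\xi$ we have $e^{i\xi}=(1+i\xi)\exp\{-\xi^2/2+O(|\xi|^3)\}$. Hence (\ref{xi}), (\ref{qv}) and (\ref{max}) imply
\[
e^{iS_t}-M_t\exp\{-\tfrac12ES_t^2\}\to0\quad\text{in }L^1 .
\]
Conditioning on $\Pi$ proves (\ref{clt}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
The two terms of $\cG_t$ give complex conjugate contributions to $\la U(t)Y^\delta,\Psi\ra$. Thus
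\[
\la U(t)Y^\delta,\Psi\ra=\Rea(e^{it|\bk|}g),\qquad g=2\hat\Psi(\bk)^TP_+(\bk)y^\delta .
\]
The space $L^2(\Omega)\ominus L^2(\Pi)$ is invariant under all $V_x$, so $E(g|\Pi)=0$ by {\bf K1}. Apply Proposition~\ref{pclt}. Then let $\delta\to0$, using (\ref{var}) and Lemma~\ref{lapp}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{tK}]
It remains to show that (\ref{IR}) is necessary. Let $\mu_{t_j}\rightharpoonup\mu$ in $\cH$ with $t_j\to\infty$. Each $\mu_t$ is invariant under translations in $x'$, and hence so is $\mu$.

Take $\psi\in C_0^\infty$ with $\hat\psi(0)\ne0$. By this invariance, the variables $\la u,\psi(\cdot-z)-\psi\ra$, $z=(z',0)$, form a tight family under $\mu$. By part i) they are centered Gaussian. So their variances
\[
2\int(1-\cos k'\cdot z')\,|\hat\psi|^2F_\infty^{00}\,dk
\]
are bounded in $z'$. Average over large balls in $z'$ and use Fatou's lemma. This shows that $\int|\hat\psi|^2F^{00}_\infty\,dk<\infty$. Finally,
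\[
F_\infty^{00}\ge\sum_\pm\big(\tfrac18|k|^{-2}F_\pm^{11}-\tfrac14F_\pm^{00}\big),
\]
and (\ref{IR}) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cP}]
i) We have $Y(t)=U(t)Y_0^\Pi+U(t)Y_0^r$, and the first term is $\Pi$-measurable. Apply Proposition~\ref{p2} to the second.

ii) Take $\Omega=(\cH,\mu)$, and split the canonical field as $Y=Y^\Pi+Y^r$. The automorphism $U(t)$ of $\Omega$ commutes with translations, so it preserves $\Pi$. Hence $Y^r\circ U(t)=U(t)Y^r$, and likewise for $Y^\Pi$. Both distributions are therefore invariant.

For the density $F$ of $Y^r$, invariance gives $F^{11}=|k|^2F^{00}$, so (\ref{IR}) holds. Moreover, the distribution of $E(e^{i\la U(t)Y^r,\Psi\ra}|\Pi)$ does not depend on $t$. Apply Proposition~\ref{p2} with $Y_\pm=Y^r$ and $\zeta_-+\zeta_+=1$. It shows that this conditional expectation equals $\exp\{-\frac12\cQ_\infty^r(\Psi,\Psi)\}$. Thus $Y^r$ is Gaussian and independent of $Y^\Pi$.
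\end{proof}

\section{Bernstein's argument for inhomogeneous data}

We prove Theorem~\ref{tR}. By (\ref{bdd}), $\la Y_0,\Phi\ra$ extends to all real $\Phi\in L^2$, and {\bf R2} persists. Let $\ve(r)$ be the supremum of $|E\la Y_0,\Phi\ra\la Y_0,\Phi'\ra|$ over unit vectors $\Phi,\Phi'\in L^2$ supported in half-spaces at distance at least $r$.

Recall that $|{\rm Cov}(\xi,\eta)|\le16\alpha(r)$ for complex variables bounded by $1$ and determined by two such half-spaces; see \cite[Ch.~17]{IL}. Truncating by means of {\bf R2} and using {\bf R3}, we get $\ve(r)\to0$ as $r\to\infty$.

{\it Step 1: test functions.}
Let $\mathcal X$ be the space of real $\Psi$ with finite norm
\[
\tn\Psi^2=\int\big((1+|k|^{-2})|\hat\Psi^0|^2+(1+|k|^2)|\hat\Psi^1|^2\big)\,dk .
\]
It contains $\dot\cD$, and it contains $\cD$ if $n\ge3$. The function $\Phi_t=U'(t)\Psi$ has the Fourier transform $\cG_t^T\hat\Psi$. Put $S_t=\la Y_0,\Phi_t\ra$, which equals $\la Y(t),\Psi\ra$ for $\Psi\in\cD$. Then
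\begin{equation}\label{X}
ES_t^2+\cQ_\infty(\Psi,\Psi)\le C\tn\Psi^2 .
\end{equation}
We show that $Ee^{iS_t}\to\exp\{-\frac12\cQ_\infty(\Psi,\Psi)\}$ for all $\Psi\in\mathcal X$. By (\ref{X}) we may assume that $\hat\Psi$ is smooth and compactly supported in the set where $k'\ne0$ and both $k$ and $-k$ lie in $\bigcup O_j$.

{\it Step 2: the variance.}
Write $\Phi_t=\sum_j\Phi_t^j$, where
\[
\hat\Phi_t^j=\sum_\pm e^{\pm it|k|}1_{O_j}(\pm k)P_\pm^T\hat\Psi .
\]
Each $\Phi^j_t$ is real. The phase $\pm t|k|-k\cdot x$ is stationary only at $x=\pm tk/|k|$. Use a fine partition of unity in $k$ and integrate by parts. Up to $o(1)$ in $L^2$, this writes $\Phi_t^j$ as a finite sum of real functions, bounded in $L^2$, each supported in $tB$ for a fixed closed ball $B\subset O_j$.

Balls in different cones are disjoint. Their dilates therefore lie in half-spaces at distance at least $ct$, and the corresponding covariances are $O(\ve(ct))$. Within one cone, {\bf R1} applies for large $t$. Hence
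\[
ES_t^2=\sum_jE\la Y_j,\Phi_t^j\ra^2+o(1)\to\cQ_\infty(\Psi,\Psi).
\]
In the last step, the terms containing $e^{\pm2it|k|}$ vanish by the Riemann--Lebesgue lemma.

{\it Step 3: rooms and corridors.}
On the support of $\hat\Psi$ we have $\partial_{k_n}^2|k|=|k'|^2/|k|^3\ge c>0$. Van der Corput's lemma in $k_n$ and Plancherel's theorem in $x'$ give
\begin{equation}\label{slab}
\sup_{x_n}\int|\Phi_t(x',x_n)|^2dx'\le C/t .
\end{equation}
Fix $N$ and $L$. Cut $\R^n$ by hyperplanes $x_n={\rm const}$ into $N$ parts that carry equal shares of $\|\Phi_t\|_{L^2}^2$. Remove a corridor of width $L$ around each hyperplane. Let $r_1,\dots,r_N$ be the contributions of the remaining rooms to $S_t$.

By (\ref{bdd}) and (\ref{slab}), $E(S_t-\sum r_m)^2\le CNL/t$. The test function of each room has squared norm at most $C/N$. Therefore
\[
\Big|Ee^{i\sum r_m}-\prod Ee^{ir_m}\Big|\le16N\alpha(L),\qquad
\Big|E\Big(\sum r_m\Big)^2-\sum Er_m^2\Big|\le CN\ve(L).
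\]
By {\bf R2}, the variables $Nr_m^2$ are uniformly integrable. Taylor's formula then gives
\[
|Ee^{ir_m}-e^{-Er_m^2/2}|\le\gamma(N)/N,
\]
where $\gamma(N)\to0$ and $\gamma$ does not depend on $t$, $L$ or $m$. Altogether,
\[
\limsup_{t\to\infty}|Ee^{iS_t}-e^{-ES_t^2/2}|\le16N\alpha(L)+CN\ve(L)+\gamma(N).
\]
Let $L\to\infty$ and then $N\to\infty$. With Step 2, this proves i).

{\it Step 4: compactness.}
Let $n\ge3$ and $\chi\in C_0^\infty$. Apply (\ref{X}) to the real and imaginary parts of $\chi e^{ik\cdot x}$. Uniformly in $t$, we get
\[
E|\widehat{\chi u}(k)|^2\le C,\qquad E|\widehat{\chi\dot u}(k)|^2\le C(1+|k|^2).
\]
So $Y(t)$ is bounded in mean square in $\cH^s$ for every $s<-1-n/2$. The embeddings between these spaces are compact, and ii) follows.

For iii), write $1=\chi_-+\chi_0+\chi_+$ with smooth functions of $x_3$. Here $\chi_\pm$ is supported in $\pm x_3>a$ and equals $1$ for $\pm x_3>a+1$. The fields $\chi_\pm Y_0$ and $\chi_\pm Y_\pm$ have the same correlation functions. The densities $F_\pm$ are bounded, so (\ref{IR}) holds. By Section 4, $U(t)(\chi_\pm Y_0)$ satisfies (\ref{C}).

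Now let $(u,\dot u)=U(t)(\chi_0Y_0)$ and $t\ge1$. By Kirchhoff's formula, $u$, $\nabla u$ and $\dot u$ at a point $x$ are finite sums of terms
\[
\frac1t\int b(x,y,t)\,D^\beta Y_0^i(y)\,dS(y),\qquad i+|\beta|\le2,
\]
with bounded $b$. The integrals are taken over the belt $|y-x|=t$, $|y_3|\le a+1$. This belt has area $O(t)$, and its part within distance $L$ of any point has area $O(L^2)$.

The second moment of each term is therefore at most $CL^2/t+C\nu(L)$. Here $\nu(L)$ bounds the correlations at distances above $L$, and $\nu(L)\to0$. Hence $E\|U(t)(\chi_0Y_0)\|_R^2\to0$. So $Y(t)$ satisfies (\ref{C}), and iii) follows. \qed

\section{Variable coefficients}

Let $n\ge3$, and consider
\[
\ddot u=-Au,\qquad A=-\sum_{j,l}\partial_ja_{jl}(x)\partial_l+a_0(x).
\]
We assume that $(a_{jl})$ is real, symmetric and positive definite, that $a_0\ge0$, and that $a_{jl}-\delta_{jl}$ and $a_0$ belong to $C_0^\infty$. Unlike \cite{DKS}, we allow trapped rays.

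\begin{theorem}
Assume either {\bf R1}--{\bf R3}, or {\bf K0} and {\bf K1} with bounded $F_\pm$. Then the distribution of the solution converges weakly in $\cH^s$, $s<-1-n/2$, to the Gaussian measure with characteristic functional $\exp\{-\frac12\cQ_\infty(W\Psi,W\Psi)\}$. The linear map $W:\cD\to\mathcal X$ is defined in the proof.
\end{theorem}

\begin{proof}
In both cases (\ref{bdd}) and (\ref{X}) hold. Also, $\la Y_0,U'(t)\Psi\ra$ is asymptotically normal with variance $\cQ_\infty(\Psi,\Psi)$ for every $\Psi\in\mathcal X$. In the second case this follows from Theorem~\ref{tK} and the density of $\cD$ in $\mathcal X$.

Put $B=A^{1/2}$ and $B_0=(-\Delta)^{1/2}$. We use the standard scattering theory for compactly supported elliptic perturbations; see \cite{Ku} and \cite[Sec.~XI.10]{RS}. The operator $A$ has no singular continuous spectrum, the wave operators are complete, and the invariance principle holds. There are no positive eigenvalues, by Rellich's theorem and unique continuation. Zero is not an eigenvalue, since $A\ge-c\Delta$. Hence the strong limit
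\[
\Omega_+=\lim_{t\to\infty}e^{-itB_0}e^{itB}
\]
exists on all of $L^2$, and $\Omega_+B=B_0\Omega_+$.

For $\Psi\in\cD$ put $z=\Psi^1-iB^{-1}\Psi^0$. Since $A\ge-c\Delta$, we have $\|z\|_{L^2}+\|Bz\|_{L^2}\le C\tn\Psi$. The solution satisfies $\la Y(t),\Psi\ra=\la Y_0,\Phi_t\ra$, where
\[
\Phi_t=\Rea\big(ie^{itB}Bz,\ e^{itB}z\big).
\]
Put $z_0=\Omega_+z$ and $W\Psi=\Rea(iB_0z_0,z_0)\in\mathcal X$. Then
\[
U'(t)W\Psi=\Rea\big(ie^{itB_0}B_0z_0,\ e^{itB_0}z_0\big),
\]
so $\Phi_t-U'(t)W\Psi\to0$ in $L^2$. By (\ref{bdd}), the characteristic functionals converge to the stated limit. Finally, $E\la Y(t),\Psi\ra^2\le C\tn\Psi^2$, which gives tightness as in Step 4 of Section 7.
\end{proof}

\section{Appendix. A mixing non-Gaussian equilibrium}

We prove Theorem~\ref{tC}.

{\it Step 1: theta functions.}
Let $\mathcal N$ be the Heisenberg group of the operators
\[
(w_{p,q,c}f)(z)=c\,e^{2\pi ip\cdot z}f(z+q),\qquad p,q\in\R^n,\ |c|=1 .
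\]
Let $G$ be the metaplectic double cover of ${\rm Sp}(2n,\R)$, acting on $L^2(\R^n)$ by the Weil representation. Put $\vartheta(f)=\sum_{m\in\Z^n}f(m)$ for Schwartz functions $f$. We use the following classical facts \cite{LV,Mu}.

\begin{itemize}
\item The group $G$ normalizes $\mathcal N$, and $\mathcal J=\mathcal N\rtimes G$ acts smoothly on the Schwartz space.
\item The group $G$ contains the unitary dilations. It also contains, as a closed subgroup, the multiplications by $e^{i\kappa(z)}$ with real quadratic forms $\kappa$.
\item By the theta transformation law, $\vartheta$ is fixed by a lattice $\Gamma_0\subset G$.
\end{itemize}

The stabilizer of $\vartheta$ in $\mathcal N$ is the cocompact lattice $\Gamma_1=\{w_{p,q,1}:p,q\in\Z^n\}$. It is therefore normalized by $\Gamma_0$, and $\Gamma=\Gamma_1\rtimes\Gamma_0$ is a lattice in $\mathcal J$. We take the manifold $\Omega=\Gamma\backslash\mathcal J$, with its invariant probability measure. The function
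\[
\Theta_f(\Gamma h)=\vartheta(hf)
\]
is smooth on $\Omega$, and $\Theta_f(\omega h)=\Theta_{hf}(\omega)$.

Integrate first over the fibres $\Gamma_1\backslash\mathcal N$ of $\Omega\to\Gamma_0\backslash G$. The integration in $c$ gives the first two identities below. Parseval's identity in $p$, followed by integration in $q$, gives the third:
\begin{equation}\label{iso}
E\Theta_f=0,\qquad E\Theta_f\Theta_{f'}=0,\qquad E\Theta_f\overline{\Theta_{f'}}=\int f\overline{f'}\,dz .
\end{equation}

{\it Step 2: mixing.}
Conjugation by suitable dilations contracts each of $w_{p,0,1}$ and $w_{0,q,1}$ to the identity. By Mautner's lemma, a $G$-invariant function in $L^2(\Omega)$ is invariant under these elements. They generate $\mathcal N$, so the function is constant.

Thus $G$ acts ergodically. An ergodic action of a connected noncompact simple Lie group with finite centre is mixing \cite{HM}, and indeed mixing of all orders \cite{Mo}. The same then holds for every closed noncompact subgroup.

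{\it Step 3: the random solution.}
For $z=(z',z_n)$ put
\[
k(z)=(2z_nz',\ z_n^2-|z'|^2),\qquad\text{so that}\quad|k(z)|=|z|^2 .
\]
This is a diffeomorphism of $\{z_n>0\}$ onto the complement of the ray $\{k'=0,\ k_n\le0\}$. The $n+1$ quadratic forms $k_1(z),\dots,k_n(z),|z|^2$ are linearly independent. Hence the multiplications
\[
h_{x,t}=e^{i(x\cdot k(z)-t|z|^2)}
\]
form a closed subgroup of $G$ isomorphic to $\R^{n+1}$. Fix $0\ne f\in C_0^\infty(\{z_n>0\})$, and define
\[
u(x,t,\omega)=\sqrt2\,\Rea\Theta_f(\omega h_{x,t})=\sqrt2\,\Rea\Theta_{h_{x,t}f}(\omega).
\]
Since $|k(z)|=|z|^2$, this is a smooth solution of the wave equation for every $\omega$. It is stationary in $(x,t)$, and mixing of all orders by Step 2.

Let $\mu$ be the distribution of $(u,\dot u)$ at $t=0$. By (\ref{iso}) its mean is zero, and
\[
Eu(x,t)u(0,0)=\int\cos(x\cdot k-t|k|)\,\varrho(k)\,dk ,
\]
where $\varrho\,dk$ is the image of $|f|^2dz$. Since $\varrho\in C_0^\infty(\R^n\setminus0)$, the spectral density has the required form.

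{\it Step 4: the measure is not Gaussian.}
Take distinct points $x_1,\dots,x_d$ with $d>\dim\Omega$. For every nonzero real vector $(c_j)$,
\[
E\Big(\sum c_ju(x_j,0)\Big)^2=\int\Big|\sum c_je^{ik\cdot x_j}\Big|^2\varrho\,dk>0 .
\]
If the vector $(u(x_j,0))_{j\le d}$ were Gaussian, it would therefore have a density in $\R^d$. But it is a smooth function on a manifold of dimension less than $d$, so its values lie in a Lebesgue null set. \qed

\end{document}
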